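\documentclass[10pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,mathtools,hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\mot}{\mathfrak{m}}
\newcommand{\lmot}{\mathfrak{l}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dbar}{\overline{\partial}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\rev}{rev}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[On multiple $t$ values with arguments one and two]{On multiple $t$ values with arguments one and two: \\ short proofs of Charlton's theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

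\begin{abstract}
We give short proofs of Charlton's evaluation of $t^{\ast,V}(\{2\}^a,1,\{2\}^b)$, of the linear independence of Saha's motivic elements, and of the theorem that the motivic multiple $t$ values with arguments $1$ and $2$ are a basis of the alternating motivic MZV's. Sums over odd and over even integers are treated together. One telescoping sum then gives the evaluation, and a second gives its motivic lift. The basis theorem follows, in all the regularisations at once, because deleting a final $1$ commutes with the motivic derivations. We also deduce that Saha's elements span the convergent multiple $t$ values.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

To positive integers $k_1,\ldots,k_d$ with $k_d\geq2$ one attaches a \emph{multiple zeta value} (MZV) and, following Hoffman \cite{hoffman}, a \emph{multiple $t$ value} (MtV),
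\[
 \zeta(k_1,\ldots,k_d)=\sum_{0<m_1<\cdots<m_d}\frac{1}{m_1^{k_1}\cdots m_d^{k_d}}\,,\qquad
 t(k_1,\ldots,k_d)=\sum_{\substack{0<m_1<\cdots<m_d\\ m_i\text{ odd}}}\frac{1}{m_1^{k_1}\cdots m_d^{k_d}}\,.
\]
Their \emph{weight} is $k_1+\cdots+k_d$. Inserting signs $(-1)^{m_i}$ into the first sum, recorded by bars $\overline{k_i}$, gives the \emph{alternating} MZV's, and each MtV is a linear combination of these. The case $k_d=1$ needs a regularisation. We write $t^{\ast,V}$ for the one which respects the stuffle product and has $t^{\ast,V}(1)=V$.

This note reproves the three main theorems of Charlton's paper \cite{charlton}. (References to it are to the first arXiv version.) The first is an analogue of the formulae of Zagier \cite{zagier} for $\zeta(\{2\}^a,3,\{2\}^b)$ and of Murakami \cite{murakami} for $t(\{2\}^a,3,\{2\}^b)$. Here $\{2\}^a$ is a string of $a$ twos, and $\delta_\bullet$ is $1$ or $0$ as the condition $\bullet$ is true or false.

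\begin{Thm}[Charlton; Theorem \ref{thm:ev} below]\label{thm:A}
For all $a,b\geq0$,
\begin{align*}
 t^{\ast,V}(\{2\}^a,1,\{2\}^b)={}&-\sum_{r=1}^{a+b}(-1)^r2^{-2r}\bigg[\binom{2r}{2a}+\frac{2^{2r}}{2^{2r}-1}\binom{2r}{2b}\bigg]\zeta(\overline{2r+1})\,t(\{2\}^{a+b-r})\\
 &+\delta_{a=0}\log(2)\,t(\{2\}^b)+\delta_{b=0}(V-\log(2))\,t(\{2\}^a)\,.
\end{align*}
\end{Thm}

The proof in \cite{charlton} passes through a ${}_4F_3$ series, Whipple's theorem, the Evans--Stanton asymptotic and Zagier's evaluation. Hirose and Sato \cite{hirosesato} have since derived the formula from the translation invariance of their iterated beta integrals. Closest to Section \ref{sec:ev} is the work of Lai, Lupu and Orr \cite{llo}, who proved the formulae of Zagier and Murakami by integrating a polynomial against the cotangent. We follow their plan. They reach the integral through the Taylor series of the powers of $\arcsin$ and a double induction for the moments of $\arccos$. Lemma \ref{lem:wallis} replaces both steps, and also covers the divergent case. \medskip

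The other two theorems concern the motivic MtV's $t^\mot$, which we recall in Section \ref{sec:mot}.

\begin{Thm}[Charlton; Theorem \ref{thm:saha} below]\label{thm:B}
Saha's elements $t^\mot(k_1,\ldots,k_{d-1},k_d+1)$, with $k_i\in\{1,2\}$, are linearly independent.
\end{Thm}

\begin{Thm}[Charlton; Theorem \ref{thm:basis} below]\label{thm:C}
Take either the shuffle regularisation with $\zeta^\mot(1)=0$, or the stuffle regularisation with $V=\lambda\log^\mot(2)$, where $\lambda\in\Q$ has odd numerator. Then the motivic MtV's with all arguments in $\{1,2\}$ are a basis of the space of all regularised motivic MtV's, and of the space of alternating motivic MZV's.
\end{Thm}

The overall strategy is Brown's \cite{brown}, as adapted in \cite{murakami,charlton}: lift the evaluation, filter by level, and reduce modulo $2$. Two changes make it short.

First, we carry along the sums over \emph{even} integers, and never convert them into MZV's. The odd and even families together are closed under the derivations that we need (Section \ref{sec:der}), so they lift in a single induction (Section \ref{sec:lift}). This removes the regularised distribution relations, duality, Zagier's formula, and Brown's motivic version of it.

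Second, deleting a final $1$ commutes with the derivations (Section \ref{sec:hoff}). This sharpens Charlton's observation that they never increase the number of final $1$'s. It replaces the block matrices and cofactor expansions of \cite[\S8]{charlton}, as well as the separate computation there for the stuffle regularisation.

Theorem \ref{thm:A} thus needs only calculus, and Theorem \ref{thm:C} only the general facts (M1)--(M4) below. For Theorem \ref{thm:B} we also quote Murakami's evaluation of $t^\mot(\{2\}^a,3)$, as \cite{charlton} does. Finally, Corollary \ref{cor:saha} supplies the upper bound left open in \cite[\S7]{charlton}, so that Saha's basis conjecture \cite{saha} holds for motivic MtV's.

\section{Evaluation of the stuffle-regularised \texorpdfstring{$t^{\ast,V}(\{2\}^a,1,\{2\}^b)$}{t(2,...,2,1,2,...,2)}}\label{sec:ev}

Fix $e\in\{0,1\}$, and put
\[
 t_e(k_1,\ldots,k_d)=\sum_{0<m_1<\cdots<m_d}\frac{1}{m_1^{k_1}\cdots m_d^{k_d}}\,.
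\]
Here, and in all formulae involving $t_e$, the summation variables $m,m_i$ are positive and congruent to $e+1$ modulo $2$. Thus $t_0=t$, and $t_1$ is the sum over even integers.

The stuffle product $t_e(1)\,t_e(\{2\}^a)$ sorts a sum over $m$ and $m_1<\cdots<m_a$ by the position of $m$, and only the part $m>m_a$ diverges. So by definition
\begin{equation}\label{eq:reg}
 t_e^{\ast,V}(\{2\}^a,1)=V\,t_e(\{2\}^a)-\sum_m\rho_m\,,\qquad
 \rho_m=\frac1m\sum_{\substack{m_1<\cdots<m_a\\ m_a\geq m}}\frac{1}{m_1^2\cdots m_a^2}=O(m^{-2})\,,
\end{equation}
with $\rho_m=0$ if $a=0$. Set
\[
 \alpha_0=V-\delta_{e=0}\log(2)\,,\quad \beta_0=\log(2)\,,\qquad
 \alpha_r=\frac{\zeta(2r+1)}{(-4)^r}\,,\quad \beta_r=(1-4^{-r})\alpha_r\quad(r\geq1)\,.
\]
Then $\beta_r=-(-4)^{-r}\zeta(\overline{2r+1})$ for all $r\geq0$, so Theorem \ref{thm:A} is the case $e=0$ of the following. (For $e=1$ and $b\geq1$ it is the dual form of Zagier's formula.) Throughout, $\binom nk=0$ unless $0\leq k\leq n$.

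\begin{Thm}\label{thm:ev}
For $e\in\{0,1\}$ and $a,b\geq0$,
\[
 t_e^{\ast,V}(\{2\}^a,1,\{2\}^b)=\sum_{r=0}^{a+b}\bigg[\binom{2r}{2b}\alpha_r+(-1)^e\binom{2r}{2a+e}\beta_r\bigg]\,t_e(\{2\}^{a+b-r})\,.
\]
\end{Thm}

\subsection{Two lemmas}

On $[0,\frac\pi2)$ consider the operators and functions
\[
 Af(\theta)=\int_0^\theta f(x)\dd x\,,\qquad Bf(\theta)=\int_0^\theta f(x)\tan x\dd x\,,\qquad
 P_m(\theta)=\frac1{W_m}\int_0^\theta\sin^mx\dd x\quad(m\geq0)\,,
\]
where $W_m=\int_0^{\pi/2}\sin^mx\dd x$. Put $P_{-1}=1$. Each $P_m(\theta)$ tends monotonically to $1$ as $\theta\to\frac\pi2$.

\begin{Lem}\label{lem:wallis}
For $l\geq-1$, with $m$ running over $l+2,l+4,\ldots$, we have
\[
 BP_l=\sum_m\frac{P_m}{m}\,,\qquad A^2P_l=\sum_m\frac{P_m}{m^2}\,.
\]
\end{Lem}

\begin{proof}
For $m\geq2$, integrating $(\sin^{m-1}\theta\cos\theta)'=(m-1)\sin^{m-2}\theta-m\sin^m\theta$ gives Wallis' relation $(m-1)W_{m-2}=mW_m$, and then
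\[
 P_{m-2}-P_m=\frac{\sin^{m-1}\theta\cos\theta}{mW_m}\geq0\,.
\]
This holds for $m=1$ too. Hence $B(P_{m-2}-P_m)=P_m/m$ and $A^2(P_{m-2}-P_m)=P_m/m^2$. Now sum over $m$, using monotone convergence. The differences telescope to $P_l$, since $W_m\geq\frac1{m+1}$ gives $P_m(\theta)\leq(m+1)\,\theta\sin^m\theta\to0$.
\end{proof}

The next formula is known; see \cite[\S2]{llo}. We include a proof.

\begin{Lem}\label{lem:tan}
If $g$ is a polynomial with $g(\frac\pi2)=0$, then
\[
 \int_0^{\pi/2}g(\theta)\tan\theta\dd\theta=\sum_{r\geq1}\alpha_r\,g^{(2r)}(\tfrac\pi2)+\sum_{r\geq0}\beta_r\,g^{(2r)}(0)\,.
\]
\end{Lem}

\begin{proof}
Integrate $g$ against the identity
\[
 \tan\theta=2\sum_{j=1}^J(-1)^{j-1}\sin(2j\theta)+(-1)^J\,\frac{\sin((2J+1)\theta)}{\cos\theta}\,.
\]
As $g/\cos$ is bounded, the contribution of the last term tends to $0$ by the Riemann--Lebesgue lemma. Repeated integration by parts gives the finite sum
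\[
 2(-1)^{j-1}\int_0^{\pi/2}g(\theta)\sin(2j\theta)\dd\theta=\sum_{r\geq0}\frac{g^{(2r)}(\frac\pi2)+(-1)^{j-1}g^{(2r)}(0)}{(-4)^r\,j^{2r+1}}\,,
\]
and it remains to sum over $j$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ev}}

Start from $P_{e-1}=(2\theta/\pi)^e$. Read an index $(k_1,\ldots,k_d)$ of ones and twos from left to right, applying $B$ for each $1$ and $A^2$ for each $2$. By Lemma \ref{lem:wallis} and positivity, the result is
\begin{equation}\label{eq:series}
 \sum_{m_1<\cdots<m_d}\frac{P_{m_d}(\theta)}{m_1^{k_1}\cdots m_d^{k_d}}\,,
\end{equation}
which tends to $t_e(k_1,\ldots,k_d)$ as $\theta\to\frac\pi2$ if $k_d=2$. In particular $t_e(\{2\}^n)=(\pi/2)^{2n}/(2n+e)!$. Put
\[
 f(\theta)=\Big(\frac2\pi\Big)^e\frac{\theta^{2a+e}}{(2a+e)!}\cdot\frac{(\frac\pi2-\theta)^{2b}}{(2b)!}\,,\qquad g=f-f(\tfrac\pi2)P_{e-1}\,.
\]
We claim that
\begin{equation}\label{eq:int}
 t_e^{\ast,V}(\{2\}^a,1,\{2\}^b)=Vf(\tfrac\pi2)+\int_0^{\pi/2}g(\theta)\tan\theta\dd\theta\,.
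\end{equation}
If $b\geq1$, then $f(\frac\pi2)=0$, and this is Cauchy's formula for the repeated integral $A^{2b}BA^{2a}P_{e-1}$ at $\frac\pi2$. If $b=0$, then $f=A^{2a}P_{e-1}$ and $f(\frac\pi2)=t_e(\{2\}^a)$. So \eqref{eq:series} gives $Bg=-\sum_m\rho_mP_m$, and \eqref{eq:int} follows from \eqref{eq:reg} on letting $\theta\to\frac\pi2$.

We have $g(0)=f(0)-\delta_{e=0}f(\frac\pi2)$ and $g''=f''$. By Lemma \ref{lem:tan}, the right-hand side of \eqref{eq:int} is therefore $\sum_{r=0}^{a+b}\big(\alpha_rf^{(2r)}(\frac\pi2)+\beta_rf^{(2r)}(0)\big)$. Leibniz' rule gives
\[
 f^{(2r)}(\tfrac\pi2)=\binom{2r}{2b}t_e(\{2\}^{a+b-r})\,,\qquad f^{(2r)}(0)=(-1)^e\binom{2r}{2a+e}t_e(\{2\}^{a+b-r})\,,
\]
and the theorem is proved. \qed

\section{Motivic framework}\label{sec:mot}

Let $\HH=\bigoplus_N\HH_N$ be the weight-graded $\Q$-algebra of alternating motivic MZV's. The space $\HH_N$ is spanned by the motivic iterated integrals $I^\mot(0;x_1,\ldots,x_N;1)$ of the forms $\frac{\mathrm{d}s}{s-x_i}$, with $x_i\in\{0,\pm1\}$. They are shuffle-regularised by $I^\mot(0;0;1)=I^\mot(0;1;1)=0$. There is a period homomorphism $\per\colon\HH\to\mathbb{R}$. For $x_1\neq0$ it returns the constant term of the integral $I(0;x_1,\ldots,x_N;s)$, expanded in powers of $\log(1-s)$ as $s\to1^-$. Let $\LL$ be the quotient of $\HH_{>0}$ by products and $\zeta^\mot(2)$. A superscript $\lmot$ denotes the image in $\LL$.

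We use the following standard facts \cite{goncharov,delignegoncharov,brown,glanois}.
\begin{itemize}
\item[(M1)] For odd $n\geq1$ there is a derivation $D_n\colon\HH\to\LL_n\otimes\HH$, which sends $I^\mot(x_0;x_1,\ldots,x_N;x_{N+1})$ to
\[
 \sum_{p=0}^{N-n}I^\lmot(x_p;x_{p+1},\ldots,x_{p+n};x_{p+n+1})\otimes I^\mot(x_0;x_1,\ldots,x_p,x_{p+n+1},\ldots,x_N;x_{N+1})\,.
\]
\item[(M2)] For $x,y\in\{0,\pm1\}$ and a string $U$ of odd length, with reverse $\rev U$,
\[
 I^\lmot(x;U;y)=I^\lmot(0;U;y)-I^\lmot(0;U;x)=-I^\lmot(y;\rev U;x)\,,\qquad I^\lmot(0;U;-1)=I^\lmot(0;-U;1)\,.
\]
\item[(M3)] Put $Z_1=\log^\mot(2)=I^\mot(0;-1;1)$, and $Z_N=\zeta^\mot(N)$ for $N\geq2$. Then $D_nZ_N=\delta_{n=N}Z_N^\lmot\otimes1$. For odd $N$ we have $Z_N^\lmot\neq0$, and the common kernel in $\HH_N$ of the $D_n$ with $n<N$ is $\Q Z_N$ \cite[Corollary 2.4.5]{glanois}.
\item[(M4)] $\dim\HH_N\leq F_{N+1}$, where $F_1=F_2=1$, $F_3=2,\ldots$ are the Fibonacci numbers \cite{delignegoncharov}.
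\end{itemize}

\begin{Def}
With $\E$ denoting the average over $\eta_1,\ldots,\eta_d\in\{\pm1\}$, put $t_e^\mot(\emptyset)=1$ and
\begin{equation}\label{eq:def}
 t_e^\mot(k_1,\ldots,k_d)=(-1)^d\,\E\,\eta_1^{1-e}\,I^\mot(0;\eta_1,\{0\}^{k_1-1},\ldots,\eta_d,\{0\}^{k_d-1};1)\,.
\end{equation}
Then $t^\mot=t_0^\mot$ is the shuffle-regularised motivic MtV of \cite{murakami,charlton}.
\end{Def}

With upper limit $s<1$, the same average of ordinary integrals is the series \eqref{eq:series} with $s^{m_d}$ in place of $P_{m_d}(\theta)$. So $\per t_e^\mot=t_e$ on convergent indices, and $t_e^\mot(\{2\}^a,1)-t_e^\mot(1)\,t_e^\mot(\{2\}^a)$ has period $-\lim_{s\to1}\sum_m\rho_ms^m$. Since $t_e^\mot(1)=\frac{(-1)^e}2\log^\mot(2)$, comparison with \eqref{eq:reg} gives, for all $a,b\geq0$,
\begin{equation}\label{eq:per}
 \per t_e^\mot(\{2\}^a,1,\{2\}^b)=t_e^{\ast,V}(\{2\}^a,1,\{2\}^b)\quad\text{with}\quad V=\tfrac{(-1)^e}{2}\log(2)\,.
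\end{equation}
For this $V$ we have $\alpha_0=-\frac12\log(2)$, whichever value $e$ takes.

\section{The derivations \texorpdfstring{$D_n$}{Dn}}\label{sec:der}

We regard an index $w$ as a word, of weight $|w|$. For $u=(k_1,\ldots,k_d)\neq\emptyset$ and $j\geq0$, put
\[
 z_j(u)=(-1)^d\,\E\,I^\lmot(0;\{0\}^j,\eta_1,\{0\}^{k_1-1},\ldots,\eta_d,\{0\}^{k_d-1};1)\,,\qquad\text{so that } z_0(u)=t_1^\lmot(u)\,.
\]
The following is the computation of \cite[Proposition 11]{murakami} and \cite[\S5]{charlton}, stopped before any distribution relation is applied.

\begin{Prop}\label{prop:der}
For every word $w$ and odd $n$,
\begin{equation}\label{eq:der}
\begin{aligned}
 D_nt_e^\mot(w)={}&\sum_{w=(u,v)}t_e^\lmot(u)\otimes t_e^\mot(v)\\
 &+\sum_{w=(v,k+j,u,v')}z_j(u)\otimes t_e^\mot(v,k,v')-\sum_{w=(v,u,k+j,v')}z_j(\rev u)\otimes t_e^\mot(v,k,v')\,.
\end{aligned}
\end{equation}
Here $u,v,v'$ are words and $u\neq\emptyset$. In the first sum $|u|=n$. In the others $k\geq2$, $j\geq0$ and $|u|+j=n$.
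\end{Prop}

\begin{proof}
Apply (M1) to \eqref{eq:def}, and consider a term with left factor $I^\lmot(x;U;y)$. It vanishes if $x=y=0$, or if $U$ consists of zeros. The signs in $U$ do not occur in the right factor, so we may average over them first.

Suppose $x$ is the initial $0$ and $y=\pm1$, so that $U$ begins with $\eta_1$. By (M2), the average of $\eta_1^{1-e}I^\lmot(0;U;y)$ is $y^{1-e}$ times its value at $y=1$. The factor $y^{1-e}$ is the one that \eqref{eq:def} requires on the right, and we obtain the first sum.

For any other $x$, the string $U$ does not contain $\eta_1$. By (M2), the average of $I^\lmot(0;U;\pm1)$ is then independent of the sign $\pm$, so the terms with $x,y\neq0$ vanish. If $x=0$ and $y\neq0$, then $U$ consists of the last $j$ zeros of an entry $k+j$, followed by the string of a word $u$. This gives the second sum. If $x\neq0$ and $y=0$, then $\rev U$ consists of the first $j$ zeros of an entry $k+j$, followed by the string of $\rev u$, for a word $u$ just before that entry. Path reversal gives the third sum. In both cases $k\geq2$, because the zero at the end of the segment stays in the right factor.
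\end{proof}

If $w$ has only ones and twos, then $k=2$ and $j=0$, so \eqref{eq:der} involves only $t_0$ and $t_1$ of such words. In particular $D_nt_e^\mot(\{2\}^a)=0$, as no subword has odd weight.

\section{Lift to a motivic evaluation}\label{sec:lift}

Put $\alpha_0^\mot=-\frac12\log^\mot(2)$ and $\beta_0^\mot=\log^\mot(2)$. For $r\geq1$, put $\alpha_r^\mot=(-4)^{-r}\zeta^\mot(2r+1)$ and $\beta_r^\mot=(1-4^{-r})\alpha_r^\mot$.

\begin{Thm}\label{thm:lift}
For $e\in\{0,1\}$ and $a,b\geq0$,
\begin{equation}\label{eq:lift}
 t_e^\mot(\{2\}^a,1,\{2\}^b)=\sum_{r=0}^{a+b}\bigg[\binom{2r}{2b}\alpha_r^\mot+(-1)^e\binom{2r}{2a+e}\beta_r^\mot\bigg]\,t_e^\mot(\{2\}^{a+b-r})\,.
\end{equation}
\end{Thm}

\begin{proof}
We use induction on $a+b$, for both values of $e$ together. The two sides have the same period, by Theorem \ref{thm:ev} and \eqref{eq:per}. By (M3), it suffices to show that they have the same image under $D_{2r+1}$ for $0\leq r<a+b$. For such $r$, put
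\[
 C_e(i)=\binom{2r}{2i}\alpha_r^\lmot+(-1)^e\binom{2r}{2i+e}\beta_r^\lmot\,.
\]
By induction this equals $t_e^\lmot(\{2\}^i,1,\{2\}^{r-i})$ for $0\leq i\leq r$, and it vanishes for all other integers $i$. So by \eqref{eq:der}, the image of the left-hand side is $\Xi\otimes t_e^\mot(\{2\}^{a+b-r})$, where
\[
 \Xi=C_e(a)+\sum_{i=r-b}^{a-1}C_1(i)-\sum_{i=r-b+1}^{a}C_1(r-i)\,.
\]
Since $C_1(i)-C_1(r-i-1)=\big[\binom{2r}{2i}-\binom{2r}{2i+2}\big]\alpha_r^\lmot$, the sums telescope:
\[
 \Xi=C_e(a)+\bigg[\binom{2r}{2b}-\binom{2r}{2a}\bigg]\alpha_r^\lmot=\binom{2r}{2b}\alpha_r^\lmot+(-1)^e\binom{2r}{2a+e}\beta_r^\lmot\,.
\]
By (M3) and Leibniz' rule, the right-hand side of \eqref{eq:lift} has the same image.
\end{proof}

\section{Independence of Saha's elements}\label{sec:saha}

\subsection{The derivations modulo 2}\label{sec:mod2}

By (M3), we can choose linear forms $\sigma_r\colon\LL_{2r+1}\to\Q$ with $\sigma_0(\log^\lmot(2))=1$, and $\sigma_r(\alpha_r^\lmot)=4^r$ for $r\geq1$. Then $\sigma_r(\beta_r^\lmot)=4^r-1$ for $r\geq1$. As $\binom{2r}{2a+1}$ is even, Theorem \ref{thm:lift} gives the congruences of integers
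\begin{equation}\label{eq:mod2}
 \sigma_r\,t_0^\lmot(\{2\}^a,1,\{2\}^b)\equiv\binom{2r}{2a}\,,\qquad \sigma_r\,t_1^\lmot(\{2\}^a,1,\{2\}^b)\equiv0\pmod2\qquad(r=a+b\geq1)\,.
\end{equation}

Put $\nabla_r=(\sigma_r\otimes\id)D_{2r+1}$, a derivation of $\HH$. On formal $\Q$-linear combinations of words, define
\begin{equation}\label{eq:partial}
 \partial_rw=\sum\sigma_r(t_0^\lmot(u))\cdot v+\sum\sigma_r(z_j(u))\cdot(v,k,v')-\sum\sigma_r(z_j(\rev u))\cdot(v,k,v')\,,
\end{equation}
with the three sums indexed as in \eqref{eq:der} for $n=2r+1$. Thus $\nabla_rt^\mot(\xi)=t^\mot(\partial_r\xi)$.

A \emph{Hoffman word} is a word in ones and twos. A \emph{Saha word} is either empty, or a Hoffman word followed by a $2$ or a $3$. The \emph{level} of a word is its number of odd entries. By inspection, $\partial_r$ preserves the span of the Hoffman words and the span of the Saha words. On these it lowers the level, since either $j=0$ and $|u|$ is odd, or $j=1$ and a $3$ becomes a $2$. Write $\dbar_r$ for the part of $\partial_r$ which lowers the level by exactly one.

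Let $L$ delete an initial $1$, and let $R$ delete a final $1$; each kills the words which have no such $1$. Then
\begin{equation}\label{eq:d0}
 \partial_0=L-\tfrac12R\,.
\end{equation}
Indeed $\sigma_0t_e^\lmot(1)=\frac{(-1)^e}{2}$, and each term of $\partial_0w$ shortens a maximal run of ones. The left end of the run contributes $\frac12$ if it begins the word, and $-\frac12$ otherwise. The right end contributes $0$ if it ends the word, and $\frac12$ otherwise.

The next lemma is the triangularity modulo $2$ used in \cite{charlton}.

\begin{Lem}\label{lem:odd}
Let $\xi\neq0$ be a combination either of Hoffman words of level $\ell\geq1$, or of Saha words of level $\ell\geq2$. If $L\xi=0$, then $\dbar_r\xi\neq0$ for some $r\geq1$.
\end{Lem}

\begin{proof}
Suppose first that no $3$ occurs. Scale $\xi$ to have coprime integer coefficients. Among the words $(\{2\}^r,1,v)$ with odd coefficient, choose one with $r$ minimal. As $L\xi=0$, we have $r\geq1$.

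Consider the coefficient of $v$ in $\dbar_r\xi$. Every contribution has $j=0$ and $u=(\{2\}^a,1,\{2\}^{r-a})$ for some $a\leq r$. By \eqref{eq:mod2}, those from the last two sums in \eqref{eq:partial} are even. Those from the first sum come from the words $(\{2\}^a,1,\{2\}^{r-a},v)$. They are even for $a<r$, by minimality, and odd for $a=r$. So the coefficient is odd.

If some words of $\xi$ end in $3$, run the same argument on the part of $\xi$ made up of these words. Each of them contains a $1$, because $\ell\geq2$. Now $v$ ends in $3$, so the other words of $\xi$ do not contribute to its coefficient, and neither do terms which delete or lower the $3$.
\end{proof}

\subsection{Proof of independence}

\begin{Thm}\label{thm:saha}
The elements $t^\mot(w)$, with $w$ a Saha word, are linearly independent.
\end{Thm}

\begin{proof}
Otherwise take a homogeneous combination $\xi\neq0$ of Saha words with $t^\mot(\xi)=0$, of minimal weight. Each $\partial_r\xi$ is a relation of smaller weight, hence zero. Since $R\xi=0$, \eqref{eq:d0} gives $L\xi=0$. So the part of $\xi$ of highest level $\ell$ is killed by $L$ and by all $\dbar_r$. Lemma \ref{lem:odd} excludes $\ell\geq2$, and $t^\mot(\{2\}^n)\neq0$ excludes $\ell=0$.

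Hence $\xi$ has odd weight $2n+1$, and all its words have level $1$. The word $(\{2\}^{n-1},3)$ must occur, by Lemma \ref{lem:odd} for Hoffman words. After scaling, the relation reads
\begin{equation}\label{eq:rel}
 2\,t^\mot(\{2\}^{n-1},3)=\sum_{a=1}^nc_a\,t^\mot(\{2\}^a,1,\{2\}^{n-a})\,,\qquad c_a\in\Q\,,\quad c_n=0\,.
\end{equation}
Murakami's evaluation \cite[Theorem 22]{murakami} states, in our notation, that
\begin{equation}\label{eq:mur}
 t^\mot(\{2\}^{n-1},3)=-\sum_{r=1}^n\bigg[\binom{2r}{2n-1}\alpha_r^\mot+\binom{2r}{1}\beta_r^\mot\bigg]\,t^\mot(\{2\}^{n-r})\,.
\end{equation}
Put $M_{r,k}=4^r\binom{2r}{2n-k}+(4^r-1)\binom{2r}{k}$. Substituting \eqref{eq:lift} and \eqref{eq:mur} into \eqref{eq:rel} and applying $\nabla_r$, we find
\begin{equation}\label{eq:sys}
 2M_{r,1}+\sum_{a=1}^nM_{r,2a}\,c_a=0\qquad(1\leq r\leq n)\,.
\end{equation}

We solve this approximately using the Genocchi numbers $G_k=2(1-2^k)B_k$, with generating function $\sum_kG_kx^k/k!=2x/(\exp(x)+1)$. We have $G_1=1$ and $G_0=G_3=G_5=\cdots=0$, while $G_2,G_4,\ldots$ are odd integers by the von Staudt--Clausen theorem. The function $\exp(x)\sum_kG_k(2x)^k/k!=2x/\cosh x$ is odd, so $\sum_k\binom{2r}{k}2^kG_k=0$. Writing $c_a=4^aG_{2a}+4^nx_a$, we thus turn \eqref{eq:sys} into
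\[
 \sum_{a=1}^nM_{r,2a}\,x_a=-4^{-n}\sum_{k=0}^{2n}M_{r,k}\,2^kG_k=-\sum_{i=0}^{2r}\binom{2r}{i}2^iG_{2n-2r+i}\qquad(1\leq r\leq n)\,.
\]
The right-hand side is odd for $r<n$, and even for $r=n$. Modulo $2$, the matrix $M_{r,2a}\equiv\binom{2r}{2a}$ is unitriangular, so the $x_a$ are $2$-adic integers. Its row sums $2^{2r-1}-1$ are odd, so $(x_1,\ldots,x_n)\equiv(1,\ldots,1,0)$ modulo $2$. But $c_n=0$ means that $x_n=-G_{2n}$ is odd, a contradiction.
\end{proof}

\begin{Rem}
In the first arXiv version of \cite[\S7]{charlton}, level $1$ is settled by taking the matrix row of $(\{2\}^{n-1},3)$ to have a single non-zero entry. By \eqref{eq:mur} it has $n$ of them; for example $t(2,3)=\frac38\zeta(3)t(2)-\frac{31}{64}\zeta(5)$. This is the reason for the last paragraph of the proof.
\end{Rem}

\section{The Hoffman one-two elements as a basis}\label{sec:hoff}

This section uses \S\ref{sec:mod2}, but Theorem \ref{thm:saha} enters only in the final corollary.

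\begin{Lem}\label{lem:comm}
On Hoffman words, $R$ commutes with every $\partial_r$, and hence with every $\dbar_r$.
\end{Lem}

\begin{proof}
If $w$ is empty or ends in $2$, then so does every word of $\partial_rw$, and $R\partial_rw=0=\partial_rRw$. If $w=(w',1)$, the terms of \eqref{eq:partial} in which $u$ avoids the last letter add up to $(\partial_rw',1)$. The remaining terms give words which are empty or end in $2$. So $R\partial_rw=\partial_rw'=\partial_rRw$. The claim for $\dbar_r$ follows, as $R$ lowers the level by exactly one.
\end{proof}

From now on, $\lambda$ is a rational number with odd numerator.

\begin{Prop}\label{prop:inj}
Let $\xi$ be a combination of Hoffman words of one weight and one level $\ell\geq1$. If $\xi$ is killed by $L+(\lambda-1)R$ and by all $\dbar_r$ with $r\geq1$, then $\xi=0$.
\end{Prop}

\begin{proof}
Let $\ell=1$, and suppose that $\xi=\sum_{a=0}^nc_a\,(\{2\}^a,1,\{2\}^{n-a})$ with coprime integers $c_a$. By \eqref{eq:mod2}, the sum $\sum_{a=0}^r\binom{2r}{2a}c_a$ is even for $1\leq r\leq n$. So is $\sum_{a=0}^r\binom{2r}{2a}=2^{2r-1}$, whence $c_r\equiv c_0$ modulo $2$ by induction on $r$. Thus all $c_a$ are odd. But the first hypothesis says $\lambda c_n=c_n-c_0$, which is impossible when $\lambda$ has odd numerator.

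Let $\ell\geq2$. Since $L+(\lambda-1)R=\partial_0+(\lambda-\frac12)R$, Lemma \ref{lem:comm} shows that $R\xi$ satisfies the hypotheses in level $\ell-1$. By induction $R\xi=0$. Then $L\xi=0$, and Lemma \ref{lem:odd} gives $\xi=0$.
\end{proof}

For $V=\lambda\log^\mot(2)$, the stuffle-regularised motivic MtV's are defined in \cite[\S8.1]{charlton} by
\[
 t^{\mot,\ast,V}(w)=\sum_{i\geq0}g_i\,t^\mot(R^iw)\,,\qquad
 \sum_{i\geq0}g_iX^i=\exp\bigg(\big(\lambda-\tfrac12\big)\log^\mot(2)X-\sum_{n\geq2}\frac{\zeta^\mot(n)}{n}\Big({-}\frac X2\Big)^n\bigg)\,.
\]
(We have undone the rescaling by $2^{|w|}$ used there.)

\begin{Thm}\label{thm:basis}
Let $T=t^\mot$ or $T=t^{\mot,\ast,V}$. The elements $T(w)$, with $w$ a Hoffman word, are a basis of $\HH$. In particular they are a basis of the span of all values of $T$.
\end{Thm}

\begin{proof}
By (M3), $\nabla_rg_i=\kappa_r\,g_{i-2r-1}$ for some $\kappa_r\in\Q$, where $\kappa_0=\lambda-\frac12$ and $g_i=0$ for $i<0$. For $T=t^{\mot,\ast,V}$, Leibniz' rule and Lemma \ref{lem:comm} therefore give, on Hoffman words,
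\[
 \nabla_rT(w)=T\big((\partial_r+\kappa_rR^{2r+1})w\big)\,.
\]
For $T=t^\mot$ the same holds with all $\kappa_r=0$, and in this case we put $\lambda=\frac12$.

Suppose $T(\xi)=0$ for a homogeneous combination $\xi\neq0$ of Hoffman words, of minimal weight. Then $(\partial_r+\kappa_rR^{2r+1})\xi=0$ for all $r$. For $r=0$ this operator is $L+(\lambda-1)R$. For $r\geq1$, the term $R^{2r+1}$ lowers the level by at least $3$. So the part of $\xi$ of highest level is killed by $L+(\lambda-1)R$ and by all $\dbar_r$ with $r\geq1$. By Proposition \ref{prop:inj} this level is $0$, which contradicts $T(\{2\}^n)\neq0$.

Hence the $T(w)$ are linearly independent. There are $F_{N+1}$ Hoffman words of weight $N$, so by (M4) they span $\HH_N$.
\end{proof}

This completes the proofs of Theorems \ref{thm:A}--\ref{thm:C}. We end with a by-product.

\begin{Cor}\label{cor:saha}
For $N\geq2$, Saha's elements of weight $N$ are a basis of the space $\mathcal{T}_N$ spanned by the convergent motivic MtV's of weight $N$, and $\dim\mathcal{T}_N=F_N$. Their periods therefore span the real MtV's of weight $N$.
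\end{Cor}

\begin{proof}
Put $\mathcal{T}_0=\Q$ and $d_N=\dim\mathcal{T}_N$, so that $d_0=1$ and $d_1=0$. If $w$ does not end in $1$, then neither does any word in a right factor of \eqref{eq:der}. Hence $\nabla_r\mathcal{T}_N\subseteq\mathcal{T}_{N-2r-1}$. By Theorem \ref{thm:basis} and Proposition \ref{prop:inj} with $\lambda=\frac12$, the common kernel of the $\nabla_r$ in $\HH$ is spanned by the $t^\mot(\{2\}^n)$. Therefore
\[
 d_N\leq\delta_{N\text{ even}}+d_{N-1}+d_{N-3}+\cdots\,.
\]
By induction on $N\geq2$, the right-hand side is at most $1+F_3+F_5+\cdots+F_{N-1}=F_N$ for even $N$, and at most $1+F_2+F_4+\cdots+F_{N-1}=F_N$ for odd $N$. Theorem \ref{thm:saha} provides $F_N$ independent elements.
\end{proof}

\end{document}
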